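\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}

\title[Explicit curves of fixed gonality]{Explicit curves of fixed gonality with the maximal number of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$ and let $\gamma\geq 2$. For each
$g\geq 3pq(\gamma-1)^3$ we write down a curve over $\FF_q$ whose genus is $g$,
whose gonality is $\gamma$, and which has $\gamma(q+1)$ rational points, the
most that its gonality allows. This gives a short proof of a theorem of
Vermeulen, who treated odd $q$ and large $g$. It also proves the underlying
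conjecture of Faber--Grantham in characteristic $2$. The tools are Hensel's
lemma and the degree of a differential.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how many rational points a curve over a finite field can
have once its genus and gonality are fixed. Unless it is called affine, a curve
is non-singular, projective and geometrically integral. Let $q$ be a power of a
prime $p$. If only the genus $g$ is prescribed, then the largest possible
number $N_q(g)$ of $\FF_q$-rational points grows linearly with $g$. The upper
bound $q+1+2g\sqrt q$ is due to Weil, and was sharpened for large $g$ by Ihara
\cite{Ihara} and by Vladut and Drinfeld \cite{VD}. A linear lower bound valid
in every genus was found by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve
\cite{EHKPWZ}.

The growth stops if we also prescribe the \emph{gonality} of the curve $C$,
that is, the least degree of a non-constant morphism $C\to\PP^1$ over $\FF_q$.
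Indeed, a morphism of degree $\gamma$ distributes $C(\FF_q)$ over $q+1$ fibres
of at most $\gamma$ points each, so that
\begin{equation}\label{eq:bound}
\#C(\FF_q)\leq\gamma(q+1).
\end{equation}
Van der Geer \cite{vdG} asked for the largest number $N_q(g,\gamma)$ of
rational points on a curve over $\FF_q$ of genus $g$ and gonality $\gamma$.
Faber and Grantham \cite{FG1,FG2} conjectured that \eqref{eq:bound} is attained
in every large genus, and proved this for $\gamma=2$. Vermeulen
\cite{Vermeulen} proved the conjecture for all $\gamma$ when $q$ is odd. We
give a simpler proof of Vermeulen's theorem, which works for every $q$ and
says how large the genus has to be.

\begin{thm}\label{thm:main}
Let $q$ be a power of a prime $p$, and let $\gamma\geq2$ and
$g\geq 3pq(\gamma-1)^3$ be integers. Then some curve over $\FF_q$ of genus $g$
and gonality $\gamma$ has exactly $\gamma(q+1)$ rational points. In particular
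\[
\lim_{g\to\infty}N_q(g,\gamma)=\gamma(q+1).
\]
\end{thm}

Our curve is the non-singular model of
\[
(y-a_0(t))(y-a_1(t))\cdots(y-a_{\gamma-1}(t))=1
\]
for explicit $a_i\in\FF_q(t)$. The differences $a_i-a_j$ have poles exactly at
the rational points of $\PP^1$. Above such a point there is then one branch
close to each $y=a_i$, which gives $\gamma$ rational points. All of the $a_i$
except $a_1$ are $p$-th powers, so the $t$-derivative of the left hand side is
a single product. One sees at a glance that this product does not vanish, so
there are no singularities elsewhere, and the genus can be read off from the
pole orders of the $a_i$.

The general plan is that of \cite{Vermeulen}: use powers of $t^q-t$ to split
the rational fibres, adjust the genus at infinity, and deduce the gonality from
\eqref{eq:bound}. There the curve lies on a toric surface, and unwanted
singularities are excluded by analysing a discriminant and applying Poonen's
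theorem on squarefree values \cite{Poonen}. We need no toric geometry,
discriminant or sieve. The use of $p$-th powers to force non-singularity is
taken from Kresch, Wetherell and Zieve \cite[Prop.\,3.2]{KWZ}, and our choice
of exponents resembles theirs. The shape of the equation is classical over
$\ZZ$. Proving that $\prod(y-a_i)-1$ is irreducible by evaluating a factor at
the $a_i$ goes back to a problem of Schur \cite{Schur}, and Ankeny, Brauer and
Chowla \cite{ABC} used polynomials of this kind to construct totally real
number fields.

For arbitrary $q$, Faber and Vermeulen \cite{FV} showed by class field theory
that \eqref{eq:bound} is attained for infinitely many $g$. They record the
conjecture as open for even $q$, where the method of squarefree discriminants
breaks down, and we know of no earlier proof of it for these $q$.

\section{Hensel's lemma}

Let $K$ be a field which is complete for a discrete valuation $v$. Hensel's
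lemma says that if a polynomial, monic or not, has coefficients in the
valuation ring of $K$, then every simple root of its reduction in the residue
field lifts to a root in the valuation ring \cite[II.4.6]{Neukirch}. We need
one consequence.

\begin{lem}\label{lem:roots}
Let $m\geq1$ and let $a_0,\dots,a_m\in K$ satisfy $v(a_i-a_j)<0$ for all
$i\neq j$. Put
\[
f(y)=\prod_{i=0}^m(y-a_i)-1,\qquad A_i=\prod_{j\neq i}(a_i-a_j).
\]
Then $f$ has $m+1$ distinct roots $y_0,\dots,y_m$ in $K$, and
\begin{enumerate}
\item[(i)] $v(y_i-a_i)=-v(A_i)>0$,
\item[(ii)] $v(y_i-a_j)=v(a_i-a_j)$ for $j\neq i$,
\item[(iii)] $v(f'(y_i))=v(A_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $v(A_i)<0$, the polynomial
\[
f\Big(a_i+\frac{z}{A_i}\Big)
=z\prod_{j\neq i}\Big(1+\frac{z}{A_i(a_i-a_j)}\Big)-1
\]
in $z$ has coefficients in the valuation ring and reduces to $z-1$. So it has a
root $z_i$ with $v(z_i)=0$, and $y_i=a_i+z_i/A_i$ is a root of $f$ satisfying
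(i). For $j\neq i$, both $y_i-a_j$ and $y_i-y_j$ differ from $a_i-a_j$ by an
element of positive valuation, so both have valuation $v(a_i-a_j)$. This proves
(ii) and shows that the $y_i$ are distinct. It also gives (iii), because
$f'(y_i)=\prod_{j\neq i}(y_i-y_j)$.
\end{proof}

\section{Constructing the curves}

We turn to Theorem \ref{thm:main}. Put $m=\gamma-1\geq 1$ and fix an integer
$g\geq3pqm^3$. The argument has five steps.
\begin{enumerate}
\item Choose exponents $n_1,\dots,n_m$ adapted to $g$.
\item Write down the equation $f=0$, and solve it locally at each rational
point of $\PP^1$.
\item Show that $f$ is irreducible.
\item Count the rational points of the resulting curve.
\item Compute its genus and gonality.
\end{enumerate}

Let $\alpha=t^q-t$, and let $R=\FF_q[t,1/\alpha]$ be the ring of rational
functions with no poles outside $\PP^1(\FF_q)$. For $c\in\PP^1(\FF_q)$ we write
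$v_c$ for the order of vanishing at $c$, and $K_c$ for the completion of
$\FF_q(t)$ at $v_c$.

\subsection*{Step 1}
We choose integers $0<n_1<\dots<n_m$ such that
\begin{enumerate}
\item[(a)] $p$ divides $n_i$ for all $i\geq2$,
\item[(b)] $n_m>pqm^2$,
\item[(c)] $\sum_{i=1}^m i(n_i+pqi)=g+m$.
\end{enumerate}
If $m=1$, take $n_1=g+1-pq$. If $m\geq2$, put $n_i=p(m+i)$ for $1<i<m$.
Condition (c) then prescribes the value of $n_1+mn_m$, and division by $pm$
with remainder gives a solution with $1\leq n_1\leq pm$ and $p\mid n_m$. We
have $n_1<\dots<n_{m-1}<2pm$, so that
\[
mn_m=g+m-\sum_{i=1}^{m-1}in_i-pq\sum_{i=1}^m i^2>g-pm^3-pqm^3\geq pqm^3 .
\]
This gives (b), and hence also $n_m>2pm>n_{m-1}$.

\subsection*{Step 2}
Let $\varepsilon=1$ if $p\mid n_1$, and $\varepsilon=0$ otherwise. Define
elements of $R$ by
\[
a_0=0,\qquad a_1=t^{n_1}+\varepsilon t+\alpha^{-p},\qquad
a_i=t^{n_i}+\alpha^{-pi}\quad(2\leq i\leq m),
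\]
and put
\[
f=\prod_{i=0}^m(y-a_i)-1\in R[y].
\]
We will use two properties of the $a_i$. First, by (a) the derivative $a_i'$
is zero for $i\neq1$. On the other hand $a_1'$ equals $1$ if $p\mid n_1$ and
$n_1t^{n_1-1}$ otherwise. As $t$ divides $\alpha$, it is a unit of $R$ in both
cases. Second, the pole orders of the $a_i$ increase strictly with $i$ at every
rational point, so for $0\leq j<i\leq m$ we have
\begin{equation}\label{eq:poles}
v_c(a_i-a_j)=
\begin{cases}
-pi & \text{if } c\in\FF_q,\\
-n_i & \text{if } c=\infty.
\end{cases}
\end{equation}
The term $\varepsilon t$ does not affect this, since $n_1\geq2$ when
$\varepsilon=1$. Thus Lemma \ref{lem:roots} applies to $f$ over $K_c$ for every
$c\in\PP^1(\FF_q)$. We call the resulting roots
$y_{c,0},\dots,y_{c,m}\in K_c$.

\subsection*{Step 3}
Irreducibility is forced by the large pole of $a_m$ at infinity.

\begin{lem}\label{lem:irreducible}
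The polynomial $f$ is irreducible over $\FF_q(t)$.
\end{lem}

\begin{proof}
Suppose that $f=GH$ with $G$ and $H$ monic of positive degree in $y$. By
Gauss's lemma they lie in $R[y]$. Since $G(a_m)H(a_m)=f(a_m)=-1$, the function
$u=G(a_m)$ is a unit of $R$. All of its zeros and poles are therefore in
$\PP^1(\FF_q)$, and so $\sum_{c\in\PP^1(\FF_q)}v_c(u)=0$.

In $K_c$, the element $u$ is the product of $a_m-y_{c,i}$ over the non-empty
set of those $i$ with $G(y_{c,i})=0$. We find the valuations of these factors
from Lemma \ref{lem:roots}(i),(ii) and \eqref{eq:poles}. For $c\in\FF_q$ the
valuation is negative if $i<m$ and equals $pm^2$ if $i=m$, so
$v_c(u)\leq pm^2$. For $c=\infty$ it equals $-n_m$ if $i<m$. As $y_{\infty,m}$
is a simple root of $f$, we may assume that $G$ and $H$ were named so that it
is not a root of $G$. Then $v_\infty(u)\leq-n_m$. Summing over $c$ gives
$0\leq pqm^2-n_m$, which contradicts (b).
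\end{proof}

\subsection*{Step 4}
By Lemma \ref{lem:irreducible}, $F=\FF_q(t)[y]/(f)$ is a field of degree
$\gamma$ over $\FF_q(t)$. Its places above $c\in\PP^1(\FF_q)$ correspond to the
irreducible factors of $f$ over $K_c$ \cite[II.8.2]{Neukirch}. By Step 2 there
are $\gamma$ such places $P_{c,0},\dots,P_{c,m}$, where $P_{c,i}$ comes from
the embedding $F\to K_c$ with $y\mapsto y_{c,i}$. They are unramified and of
degree one. The existence of a place of degree one shows that $\FF_q$ is the
full constant field of $F$, so $F$ is the function field of a (geometrically
integral) curve $C$ over $\FF_q$.

The function $t$ defines a morphism $\pi\colon C\to\PP^1$ of degree $\gamma$.
The rational points of $C$ are exactly the $P_{c,i}$, and hence
\[
\#C(\FF_q)=\gamma(q+1).
\]

\subsection*{Step 5}
We find the genus from a differential whose zeros and poles are all among the
points $P_{c,i}$.

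\begin{lem}\label{lem:genus}
The genus $g(C)$ of $C$ equals $g$.
\end{lem}

\begin{proof}
In the subring $B=R[y]/(f)$ of $F$ the elements $y-a_i$ are units, since their
product is $1$. By Step 2 it follows that
\[
\partial_tf=-a_1'\prod_{i\neq1}(y-a_i)
\]
is a unit of $B$. So the affine curve $X=\Spec B$ is non-singular. As $B$ is
also finite over $R$, it is the integral closure of $R$ in $F$. In other words,
$X$ is the complement in $C$ of the points $P_{c,i}$.

The module of differentials of $X$ is generated by $dt$ and $dy$ with the one
relation $\partial_tf\,dt+\partial_yf\,dy=0$. Since $\partial_tf$ is a unit,
this module is free on $dy$, and
\[
\omega=\frac{dt}{\partial_yf}=-\frac{dy}{\partial_tf}
\]
has no zeros or poles on $X$. At $P_{c,i}$ the map $\pi$ is unramified, so $dt$
has order $0$ if $c\in\FF_q$ and order $-2$ if $c=\infty$. By Lemma
\ref{lem:roots}(iii), the order of $\partial_yf$ at $P_{c,i}$ is
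$\sum_{j\neq i}v_c(a_i-a_j)$. The divisor of $\omega$ has degree $2g(C)-2$, so
\eqref{eq:poles} and (c) give
\begin{align*}
2g(C)-2&=-2\gamma-2\sum_{0\leq j<i\leq m}\ \sum_{c\in\PP^1(\FF_q)}v_c(a_i-a_j)\\
&=-2(m+1)+2\sum_{i=1}^m i(n_i+pqi)=2g-2.\qedhere
\end{align*}
\end{proof}

It remains to determine the gonality. The map $\pi$ has degree $\gamma$, and by
\eqref{eq:bound} a curve with $\gamma(q+1)$ rational points admits no
non-constant map to $\PP^1$ over $\FF_q$ of smaller degree. So $C$ has gonality
$\gamma$, and Theorem \ref{thm:main} is proved.

Note that Steps 2--5 apply to any $0<n_1<\dots<n_m$ satisfying (a)--(c). For
example, $q=2$, $\gamma=3$ and $(n_1,n_2)=(1,18)$ give
\[
y\,\big(y+t+(t^2+t)^{-2}\big)\big(y+t^{18}+(t^2+t)^{-4}\big)=1,
\]
a trigonal curve of genus $55$ over $\FF_2$ with $9$ rational points.

\end{document}
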